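# Sharp bounds on the energy fluctuations and the ensemble equivalence in Tsallis statistics with arbitrary interactions

Claude

*Autonomous unpublished manuscript*

**Abstract**: We prove that, for $0<q<1$, the $1/N$ law for the relative energy fluctuation in the Tsallis canonical ensemble holds as an upper bound for interacting systems. For classical or distinguishable quantum particles with any potential bounded below, the relative fluctuation is at most $(2-q)/(2\sqrt{1-q})$ times that of the classical ideal gas. For quantum spins with bounded mean-square local field, including mean-field models and spin glasses, the fluctuation itself is bounded independently of $N$ at each energy density below the infinite-temperature value. The bounds hold at every finite size, also at phase transitions, and their constants are the best possible. We also obtain a sum rule for the variance and finite-size estimates of the equivalence with the microcanonical ensemble. No concavity of the entropy or decay of correlations is assumed.

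## I. Introduction

A closed system in equilibrium can be described at fixed energy by the microcanonical ensemble, or at fixed temperature by the canonical one. In Boltzmann-Gibbs (B-G) statistics the two are usually reconciled by noting that the canonical energy has relative width $N^{-1/2}$ [1]. Interactions can spoil this argument. At a first-order transition the relative width stays of order one. With long-range forces the entropy may be nonconcave, and the ensembles then give different predictions [2,3]. Finite-size proofs of equivalence accordingly rely on assumptions such as the decay of correlations [4,5].

Tsallis statistics [6] is often proposed for just these long-range systems. Liu and Du [7] derived a differential equation for its energy variance and solved it for constant heat capacity. For the ideal gas and independent oscillators they found a relative fluctuation proportional to $1/N$, and inferred ensemble equivalence. The same two models were treated in [8], and averages in the two ensembles were related in [9]. A second-order expansion led Guo and Du [10] to a different formula, and to nonequivalence when $q$ is tied to $N$. For interacting spins, Toral and Salazar [11] observed equivalence numerically for $q\le1$. Giudice et al. [12] studied the Rényi ensemble, which has the same form. They argued from a Gaussian density of states that its energy density concentrates, and expected this to extend to all local Hamiltonians. Other generalized ensembles are known to restore equivalence at the level of large deviations [13]. We know of no earlier proof of the $1/N$ law for general interactions.

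Here we prove that the standard deviation $\Delta$ of the energy obeys

$$\Delta\le\frac{2-q}{2(1-q)}\,\theta(U),\qquad 0<q<1. \tag{1}$$

In this formula $U$ is the mean energy, and $\theta(U)$ is an explicit intensive quantity defined in eq. (7). The bound holds for particles with arbitrary potentials and for spins with interactions of any range, and its constant cannot be lowered. We then derive ensemble equivalence in the same generality.

Section II recalls the canonical distribution and defines the systems. Section III proves eq. (1) and a sum rule. Section IV treats the ensemble equivalence. Section V gives applications and shows that the constants are optimal. Section VI concludes.

## II. The canonical distribution and its moments

We set Boltzmann's constant to one and write Tr for the quantum trace or the phase-space integral. The optimal Lagrange multipliers (OLM) formalism [14] gives

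$$f\propto\left[1-(1-q)\beta(H-U)\right]_+^{1/(1-q)},\qquad \langle A\rangle_q=\frac{\mathrm{Tr}\,f^qA}{\mathrm{Tr}\,f^q},\qquad U=\langle H\rangle_q , \tag{2}$$

where $x_+=\max(x,0)$. Throughout, $0<q<1$, $\beta>0$ and $\Delta^2=\langle(H-U)^2\rangle_q$.

Put $a=1/(1-q)>1$, so that $a+1=(2-q)/(1-q)$. The distribution is cut off at the energy $E=U+a/\beta$, and averages are taken in the state

$$\rho_E=\frac{X^{a-1}}{R_{a-1}(E)},\qquad X=(E-H)_+,\qquad R_s(E)=\mathrm{Tr}\,X^s . \tag{3}$$

Every power $X^s$ is taken to vanish where $H\ge E$, so $R_0(E)$ is the number of states below $E$. Conversely, each $E$ with $R_0(E)>0$ gives a solution of eq. (2), with $U=\mathrm{Tr}\,\rho_EH$ and $\beta=a/(E-U)$. We therefore label the ensemble by $E$, which covers all solutions even if several share one $\beta$.

The $R_s$ are known as Riesz means. For $s>0$ they are absolutely continuous in $E$, with $R_s'=sR_{s-1}$. By Hölder's inequality $\ln R_s$ is convex in $s$, so the ratio $r_s=R_{s+1}/R_s$ is nondecreasing in $s$. The first two moments of $X$ give

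$$\tau\equiv E-U=\frac a\beta=r_{a-1},\qquad r_a=\tau+\frac{\Delta^2}{\tau}\ge2\Delta . \tag{4}$$

Thus it suffices to bound $r_a$. We shall use the trapezoid inequality for the convex function $x_+^s$:

$$\left|x_+^{s+1}-y_+^{s+1}\right|\le\frac{s+1}{2}\,|x-y|\left(x_+^s+y_+^s\right),\qquad s\ge1 . \tag{5}$$

We consider two kinds of systems.

*Particles.* There are $n=2b$ coordinates, with $n=3N$ in three dimensions. The masses are absorbed by rescaling, and the potential is any function $V(x)\ge V_0$. Classically $H=p^2+V(x)$, and we require only that each set $\{V<E\}$ have finite volume. In the quantum case the particles are distinguishable and $H=-\nabla^2+V$ on a bounded open subset of $\mathbb R^n$, with Dirichlet conditions and locally integrable $V$.

*Spins.* There are $N$ sites of finite dimension $d$, and $H$ is not a multiple of the identity. Let $\mathcal P_iA=d^{-1}\mathbb 1_i\otimes\mathrm{Tr}_iA$. Then $\delta_iH=H-\mathcal P_iH$ is the part of $H$ that involves site $i$. Let $G$ be a number for which there are operators $g_i$ with

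$$(\delta_iH)^2\le g_i,\qquad \mathcal P_ig_i=g_i,\qquad \sum_{i=1}^Ng_i\le G . \tag{6}$$

So $G/N$ bounds the mean-square local field. One may always take $g_i=\|\delta_iH\|^2$, which relates $G$ to the quantum Lipschitz constant of [15]. Section V shows that $G=O(N)$ for the usual models. We write $U_\infty=\mathrm{Tr}H/\mathrm{Tr}\,\mathbb 1$. The weight in eq. (3) is a nonincreasing, nonconstant function of the energy, so $U<U_\infty$.

For the two kinds of systems we define

$$\theta(U)=\frac{U-V_0}{b}\quad\text{(particles)},\qquad \theta(U)=\frac{G}{U_\infty-U}\quad\text{(spins)}. \tag{7}$$

These are the temperatures, at energy $U$, of an ideal gas and of a Gaussian density of states with variance $G$. Both increase with $U$.

## III. The energy fluctuations for arbitrary interactions

### 1. *Particles*

In the classical case, integration over the momenta gives

$$R_s=\mathrm{const}\cdot\frac{\Gamma(s+1)}{\Gamma(s+b+1)}\,Y_{s+b},\qquad Y_s(E)=\int(E-V)_+^s\,dx, \tag{8}$$

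with a constant independent of $s$. Clearly $Y_{s+1}\le(E-V_0)Y_s$.

In the quantum case we use an inequality of Harrell and Stubbe [16], in the form given by Harrell and Hermi [17]. We repeat its short proof. Let $\psi_j$ be real orthonormal eigenfunctions with energies $E_j$, and let $x^\alpha_{jl}=\langle\psi_j,x_\alpha\psi_l\rangle$. From $(H-E_j)x_\alpha\psi_j=-2\partial_\alpha\psi_j$ we get

$$\sum_l(E_l-E_j)|x^\alpha_{jl}|^2=1,\qquad \sum_l(E_l-E_j)^2|x^\alpha_{jl}|^2=4\|\partial_\alpha\psi_j\|^2 .$$

Multiply the first identity by $X_j^{s+1}$, where $X_j=(E-E_j)_+$. Sum over $j$ and $\alpha$, symmetrize in $j,l$, and apply eq. (5):

$$nR_{s+1}=\frac12\sum_{\alpha,j,l}\left(X_j^{s+1}-X_l^{s+1}\right)(E_l-E_j)|x^\alpha_{jl}|^2\le2(s+1)\sum_jX_j^s\|\nabla\psi_j\|^2 . \tag{9}$$

Since $\|\nabla\psi_j\|^2\le E_j-V_0$, the last sum is at most $(E-V_0)R_s-R_{s+1}$.

Both cases therefore give

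$$r_s\le\frac{s+1}{s+b+1}\,(E-V_0),\qquad s\ge1 . \tag{10}$$

Setting $s=a$, and using eq. (4) with $E=U+\tau$, we find

$$b\tau+(a+b+1)\frac{\Delta^2}{\tau}\le(a+1)(U-V_0). \tag{11}$$

The left side is at least $2\Delta\sqrt{b(a+b+1)}$. Hence, **for every potential, every $n$ and every energy**,

$$\frac{\Delta}{U-V_0}\le\frac{a+1}{2\sqrt{b(a+b+1)}}<\frac{2-q}{1-q}\,\frac1n . \tag{12}$$

### 2. *Spins*

Spins have no kinetic energy, so eq. (10) needs a replacement. We obtain it by adapting the exchangeable-pair method of Chatterjee [18], whose matrix version was developed by Paulin, Mackey and Tropp [19].

We first split $H-U_\infty$ into one term per site. For $0\le t\le1$ let

$$\Pi_t=\prod_j\left[t+(1-t)\mathcal P_j\right],$$

and let $\Pi_t^{(i)}$ be the same product without the factor $j=i$. These maps commute, are completely positive and preserve the identity. Since $\Pi_1H=H$ and $\Pi_0H=U_\infty$, integration of $d\Pi_t/dt$ gives

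$$H-U_\infty=\sum_iB_i,\qquad B_i=\int_0^1\Pi_t^{(i)}\delta_iH\,dt,\qquad \mathcal P_iB_i=0 . \tag{13}$$

Kadison's inequality states that $\Phi(A)^2\le\Phi(A^2)$ for Hermitian $A$ and any positive map $\Phi$ preserving the identity. We apply it to $\Phi=\int_0^1\Pi_t^{(i)}dt$. Because $\Pi_t^{(i)}g_i=\Pi_tg_i$, eq. (6) yields

$$B_i^2\le\tilde g_i\equiv\int_0^1\Pi_tg_i\,dt,\qquad \mathcal P_i\tilde g_i=\tilde g_i,\qquad\sum_i\tilde g_i\le G . \tag{14}$$

Next, let $\mathbb E$ denote the average over the $d^2$ generalized Pauli unitaries $W$ at site $i$. Then $\mathcal P_iA=\mathbb E\,WAW^\dagger=\mathbb E\,W^\dagger AW$. For Hermitian $A$, expanding the products gives

$$\mathbb E\,[A,W]^\dagger[A,W]=\mathbb E\,[A,W][A,W]^\dagger=(\delta_iA)^2+\mathcal P_i\!\left((\delta_iA)^2\right). \tag{15}$$

This is at most $2g_i$ for $A=H$, and at most $2\tilde g_i$ for $A=B_i$. In the same way, $\mathcal P_iB_i=0$ implies

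$$2\,\mathrm{Tr}\,X^{s+1}B_i=\mathbb E\,\mathrm{Tr}\,[X^{s+1},W]^\dagger[B_i,W]. \tag{16}$$

In an eigenbasis of $H$ and for $s\ge1$, eq. (5) says that

$$\left|[X^{s+1},W]_{jl}\right|\le\frac{s+1}{2}\left(X_j^s+X_l^s\right)\left|[H,W]_{jl}\right| .$$

We insert this into eq. (16) and use $2xy\le x^2+y^2$, followed by eq. (15):

$$\begin{aligned}2\left|\mathrm{Tr}\,X^{s+1}B_i\right|&\le\frac{s+1}{4}\,\mathbb E\sum_{j,l}\left(X_j^s+X_l^s\right)\left(\left|[H,W]_{jl}\right|^2+\left|[B_i,W]_{jl}\right|^2\right)\\&\le(s+1)\,\mathrm{Tr}\,X^s(g_i+\tilde g_i).\end{aligned}$$

Summing over $i$ gives $\mathrm{Tr}\,X^{s+1}(U_\infty-H)\le(s+1)GR_s$. Since $H=E-X$ on the support of $X$, we arrive at

$$R_{s+2}+(U_\infty-E)R_{s+1}\le(s+1)\,G\,R_s,\qquad s\ge1 . \tag{17}$$

This is the required counterpart of eq. (10). A Gaussian density of states with variance $G$ satisfies it with equality.

For $s=a$, eq. (17) reads $r_a(r_{a+1}+U_\infty-E)\le(a+1)G$. From $r_{a+1}\ge r_a$ and eq. (4), the bracket is at least $U_\infty-U+\Delta^2/\tau$. Using also $r_a\ge\tau$, we get $\Delta^2+(U_\infty-U)r_a\le(a+1)G$. Hence, **for every spin Hamiltonian, every $N$ and every energy**,

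$$\Delta^2+2(U_\infty-U)\,\Delta\le\frac{2-q}{1-q}\,G . \tag{18}$$

For spins we have just seen that $(U_\infty-U)r_a\le(a+1)G$. For particles, the left side of eq. (11) is at least $b\,r_a$. So in both cases

$$\max(2\Delta,\;E-U)\le r_a\le(a+1)\,\theta(U), \tag{19}$$

which proves eq. (1).

### 3. *The sum rule*

Eqs. (10) and (17), with the monotonicity of $r_s$, also give

$$r_s(E)\le\max(s+1,2)\,\theta(E),\qquad s\ge0, \tag{20}$$

where $E<U_\infty$ is required for spins.

Fix a window $E_1\le E\le E_2$ of length $\ell$, with $R_0(E_1)>0$ and, for spins, $E_2<U_\infty$. Put $\Theta=\theta(E_2)$, and let an overline denote the average over $E$ in this window. Differentiation of $r_s$ gives, for $s>0$ and almost every $E$,

$$s\,\frac{R_{s+1}R_{s-1}}{R_s^2}=s+1-\frac{dr_s}{dE}. \tag{21}$$

For $s=a$ this becomes $(1-q)\beta^2\Delta^2=1-dr_a/dE$, which is the differential equation of [7] written in the variable $E$. In this variable it can be integrated without knowing the heat capacity. Eq. (20) controls the boundary terms, and we obtain **the sum rule**

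$$\left|\,\overline{(1-q)\beta^2\Delta^2}-1\right|=\frac{|r_a(E_2)-r_a(E_1)|}{\ell}\le\frac{(a+1)\Theta}{\ell}. \tag{22}$$

On a window with $\ell\propto N$ and $\Theta$ bounded, the ideal-gas law $\beta^2\Delta^2=1/(1-q)$ thus holds on average, for any interaction, with error $O(1/N)$.

For classical particles more is true. The ratio $Y_{s+1}/Y_s$ is nondecreasing in $s$, so eq. (8) gives, at every energy,

$$(1-q)\beta^2\Delta^2=a\left(\frac{r_a}{r_{a-1}}-1\right)\ge\frac{b}{a+b+1}. \tag{23}$$

The right side is exactly the ideal-gas result of [7], which is therefore a lower bound for all potentials at given $\beta$. Now $|z-1|=(z-1)+2(1-z)_+$, so eqs. (22) and (23) imply

$$\overline{\left|(1-q)\beta^2\Delta^2-1\right|}\le(a+1)\left(\frac\Theta\ell+\frac{2}{a+b+1}\right). \tag{24}$$

## IV. The ensemble equivalence

Let $\mu_E=X^0/R_0(E)$ be the microcanonical state, uniform on the states below $E$. It is concentrated in a thin shell. Indeed, the mean of $E-H$ in $\mu_E$ is $r_0\le2\theta(E)$ by eq. (20), so at least half of the states below $E$ lie within $4\theta(E)$ of $E$. Tasaki [5] expected any shell of diverging width to carry the full entropy density of a short-range spin model. We see that a sufficiently large constant width does so, for interactions of any range.

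### 1. *Averages at every energy*

The identity $x_+^{a-1}=(a-1)\int_0^{x_+}y^{a-2}dy$ writes the Tsallis state as a mixture of microcanonical states:

$$\rho_E=\int_0^\infty\mu_{E-y}\,\pi(y)\,dy,\qquad \pi(y)=\frac{(a-1)\,y^{a-2}R_0(E-y)}{R_{a-1}(E)} . \tag{25}$$

The probability density $\pi$ has mean $(a-1)R_a/(aR_{a-1})=q\tau$. The mean distance of the energy $E-y$ from $U$ is therefore at most $2\tau$, which by eq. (19) is at most $2(a+1)\theta(U)$.

Let $A$ be an observable with $\|A\|\le1$, let $|c|\le1$, and let $w>0$. Markov's inequality gives

$$\left|\langle A\rangle_q-c\right|\le\sup_{|E'-U|\le w}\left|\mathrm{Tr}\,\mu_{E'}A-c\right|+\frac{4(a+1)\,\theta(U)}{w}, \tag{26}$$

where the supremum is over energies with $R_0(E')>0$.

Now take a sequence of systems with $U/N$ convergent and $\theta(U)$ bounded, and choose $w=\sqrt N$. **If the microcanonical average of $A$ has a limit $c$ along all sequences of energies with this limiting density, then the Tsallis average has the same limit.** This includes energies at which the entropy is nonconcave and the B-G canonical ensemble fails.

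### 2. *The distance between the two states*

We can also compare the full states, without assuming that any limit exists. For classical particles we take $n\ge6$ here. We use the symmetrized relative entropy

$$\mathcal J(\rho,\mu)=\mathrm{Tr}\,(\rho-\mu)(\ln\rho-\ln\mu).$$

The function $\varphi(s)=\ln R_s(E)$ is smooth and convex for $s>-1$. Direct substitution gives

$$\mathcal J\!\left(\frac{X^{s}}{R_{s}},\frac{X^{s'}}{R_{s'}}\right)=(s'-s)\int_s^{s'}\varphi''(t)\,dt . \tag{27}$$

The second difference of $\varphi$ is an integral of $\varphi''$ against a tent function:

$$\lambda_s\equiv\varphi(s+1)-2\varphi(s)+\varphi(s-1)=\int(1-|t-s|)_+\,\varphi''(t)\,dt .$$

Eq. (21) determines the average of $e^{\lambda_s}$. By Jensen's inequality, for $s>0$,

$$\overline{\lambda_s}\le\ln\overline{e^{\lambda_s}}\le\ln\frac{s+1}{s}+\frac{r_s(E_1)}{(s+1)\,\ell}. \tag{28}$$

Let $M=\lceil a-1\rceil$, so that $M<a$. The tents centered at $s=\frac12,\frac32,\dots,M-\frac12$ add up to at least $\frac12$ on $[0,M]$. Hence $\mathcal J(\rho_E,\mu_E)\le2(a-1)\sum_s\lambda_s$, with the sum over these centers. The logarithms in eq. (28) telescope to $\ln(2M+1)$, and eq. (20) bounds each remaining term by $2\Theta/\ell$. Therefore, **for all the systems of section II**,

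$$\overline{\mathcal J(\rho_E,\mu_E)}\le2(a-1)\left[\ln(2a+1)+\frac{2a\Theta}{\ell}\right]. \tag{29}$$

For $\ell\ge\Theta$ this is bounded by a constant $C_q$ depending only on $q$. Outside a fraction $\epsilon$ of the window we thus have $\mathcal J\le C_q/\epsilon$, whatever the size of the system.

At such an energy, consider a measurement outcome that has probability $p$ in one ensemble. By monotonicity of the relative entropy, its probability in the other is at most $(C_q/\epsilon+\ln2)/\ln(1/p)$. The two ensembles therefore have the same negligible events.

For classical particles the distributions of the positions actually merge. In the Tsallis ensemble this distribution is $P_q\propto(E-V)_+^{a+b-1}$. On the exact energy surface $H=E$ it is $P_{\rm mc}\propto(E-V)_+^{b-1}$. The $Y_s$ are the Riesz means of $V$, so eqs. (21), (27) and (28) hold with $Y_s$ in place of $R_s$. (For the $Y_s$, eq. (21) is a form of the known relation between kinetic-energy fluctuations and the microcanonical heat capacity [20].)

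The tents centered at $s=b-1,b,\dots,b-1+\lceil a\rceil$ add up to one on $[b-1,\,b-1+a]$, and there are at most $a+2$ of them. Since $Y_{s+1}/Y_s\le E-V_0$, eq. (28) bounds each $\overline{\lambda_s}$ by $1/(b-1)+\Theta/\ell$. Thus

$$\overline{\mathcal J(P_q,P_{\rm mc})}\le a(a+2)\left(\frac1{b-1}+\frac\Theta\ell\right). \tag{30}$$

For $\ell\propto N$ and bounded $\Theta$, this is $O(1/N)$. By Pinsker's inequality, the joint distributions of all $N$ positions then agree in total variation to $O(N^{-1/2})$ on average.

## V. The applications

### 1. *Interacting gases*

For the classical ideal gas, eq. (8) gives $\Delta/U=\sqrt{a/[b(a+b+1)]}$, as in [7]. Eq. (12) can thus be written as

$$\frac{\Delta}{U-V_0}\le\frac{2-q}{2\sqrt{1-q}}\left(\frac{\Delta}{U}\right)_{\rm ideal}. \tag{31}$$

At $q=1/2$ the factor is $3/(2\sqrt2)\approx1.06$, so no interaction raises the relative fluctuation by more than about six percent. This covers hard cores, Lennard-Jones fluids and softened gravitation. When $U-V_0=O(N)$, the fluctuation $\Delta$ itself stays bounded.

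The factor is optimal for every $n$ and $q$. To see this, take a classical system with $V=V_0=0$ on a region of unit volume, $V=E-\varepsilon$ on a region of volume $K$, and $V=\infty$ elsewhere. Let $\varepsilon\to0$ with $K(\varepsilon/E)^{a+b-1}=\kappa$ fixed. By eq. (8),

$$r_a\to\frac{(a+1)E}{a+b+1},\qquad \tau\to\frac{aE}{(a+b)(1+\kappa)} .$$

The first limit turns eq. (11) into an equality. The two terms on its left side are equal when $\tau=(a+1)E/(a+2b+1)$. Since $a>1$, this value is smaller than $aE/(a+b)$, so it is reached for some $\kappa>0$. The first inequality in eq. (12) then becomes an equality in the limit.

The order $1/N$ in eq. (30) is also optimal. For harmonic oscillators $Y_s\propto E^{s+b}\Gamma(s+1)/\Gamma(s+b+1)$. With $\Psi=\Gamma'/\Gamma$, eq. (27) gives

$$\mathcal J(P_q,P_{\rm mc})=a\left[\Psi(b+a)-\Psi(b)-\Psi(2b+a)+\Psi(2b)\right]\sim\frac{a^2}{2b}\qquad(b\to\infty).$$

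### 2. *Long-range magnets and spin glasses*

Let $H=\sum_\Lambda h_\Lambda$, where $h_\Lambda$ acts on the set of sites $\Lambda$ and $\sum_{\Lambda\ni i}\|h_\Lambda\|\le J$ for each $i$. Then $\|\delta_iH\|\le2J$, and we may take $G=4NJ^2$. At $U=U_\infty-Nu$, eq. (1) gives

$$\frac{\Delta}{U_\infty-U}\le\frac{2(2-q)}{1-q}\,\frac{J^2}{u^2}\,\frac1N . \tag{32}$$

This covers all local Hamiltonians, so it proves the concentration expected in [12], with a variance of order one. It also covers Kac-normalized power-law and mean-field models. Among them is the Blume-Emery-Griffiths model, whose B-G ensembles are inequivalent [3].

Next take spins $1/2$ with

$$H=\sum_\alpha\Big(\sum_{i<j}J^\alpha_{ij}\sigma_i^\alpha\sigma_j^\alpha+\sum_i\eta_i^\alpha\sigma_i^\alpha\Big),$$

where each $J^\alpha$ is a real symmetric matrix with zero diagonal. Then $\delta_iH=\sum_\alpha\sigma_i^\alpha h_i^\alpha$, with local fields $h_i^\alpha=\sum_jJ^\alpha_{ij}\sigma_j^\alpha+\eta_i^\alpha$. We may take $g_i=3\sum_\alpha(h_i^\alpha)^2$. For fixed $\alpha$ the $\sigma_j^\alpha$ commute, so eq. (6) holds with

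$$G=3\sum_\alpha\left(\sqrt N\,\|J^\alpha\|+|\eta^\alpha|\right)^2, \tag{33}$$

where $\|J^\alpha\|$ is the operator norm and $|\eta^\alpha|$ the Euclidean norm.

For Sherrington-Kirkpatrick couplings, $\|J^\alpha\|$ is bounded with probability tending to one, although $\sum_j|J^\alpha_{ij}|$ grows like $\sqrt N$. With bounded external fields we again have $G=O(N)$. The $O(1/N)$ bound therefore holds for typical samples of the classical, transverse-field and Heisenberg spin glasses, including in the glass phase.

### 3. *The best constant for spins*

Let $S=\sum_i\sigma_i^z$, and choose an eigenvalue $S_0$ with $S_0/N\to-u$, where $0<u<1$. With $L=\lfloor\sqrt N\rfloor$, define

$$H=\begin{cases}S,&S\le S_0,\\ S_0,&S_0\le S\le S_0+2L,\\ S-2L,&S\ge S_0+2L .\end{cases}$$

Then $\|\delta_iH\|\le1$, so we take $G=N$. Also $|U_\infty|\le2L$.

Let $n_j$ be the multiplicity of the eigenvalue $S_0-2j$ of $S$. The binomial formula shows that $n_j/n_0\to\xi^j$, with $\xi=(1-u)/(1+u)$, and that $n_j/n_0\le(n_1/n_0)^j$. The level $S_0$ of $H$ has multiplicity $Kn_0$, with $K\ge L$ for large $N$.

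Choose $E=S_0+\varepsilon$ with $K\varepsilon^{a-1}=\kappa>0$ fixed, so that $\varepsilon\to0$. Put $\Sigma_s=\sum_{j\ge1}(2j)^s\xi^j$. Dominated convergence gives, as $N\to\infty$,

$$r_a\to\frac{\Sigma_{a+1}}{\Sigma_a},\qquad \tau\to\frac{\Sigma_a}{\kappa+\Sigma_{a-1}},\qquad \theta(U)\to\frac1u .$$

As $u\to0$, comparison with an integral gives $\Sigma_s\sim\Gamma(s+1)/(2u^{s+1})$. Hence $\Sigma_{a+1}/\Sigma_a\sim(a+1)/u$ and $\Sigma_a/\Sigma_{a-1}\sim a/u$. Since $a>(a+1)/2$, for small $u$ we can choose $\kappa$ so that $\tau=r_a/2$ in the limit. Eq. (4) then gives $\Delta=r_a/2$, and

$$\lim_{u\to0}\lim_{N\to\infty}\frac{\Delta}{\theta(U)}=\frac{a+1}{2}=\frac{2-q}{2(1-q)} . \tag{34}$$

So the constant in eq. (1) is optimal in the class defined by eq. (6).

This example also shows that the averages in eqs. (22) and (29) cannot be dropped. At the chosen energy, $(1-q)\beta^2\Delta^2$ tends to $a$ rather than to one. Moreover, the probability of the level $S_0$ tends to one in $\mu_E$ but to a smaller value in $\rho_E$, so $\mathcal J(\rho_E,\mu_E)$ diverges.

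## VI. Summary and conclusion

For $0<q<1$ we have bounded the energy fluctuation of the Tsallis canonical ensemble at every size and every energy, with optimal constants. The bounds, eqs. (12) and (18), hold for particles with arbitrary potentials bounded below and for spins with interactions of any range. They extend the $1/N$ law from noninteracting examples to systems with phase transitions, disorder or nonconcave entropy.

The ideal-gas value of the variance is recovered on average over the energy, eq. (22). The Tsallis ensemble reproduces the limiting microcanonical averages wherever these exist, eq. (26). At most energies the two states are within bounded relative entropy of each other, eq. (29), and for classical particles their position distributions merge, eq. (30). The range $q>1$ and identical quantum particles in the continuum are not covered by these proofs.
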